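\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pa}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Proof}{\noindent{\it Proof\,}:\ }
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\title{Non-density of topologically stable\\ and of analytic singular Legendre submanifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

\begin{abstract}
We show that the Thom--Mather density theorem fails for singular Legendre submanifolds in every dimension $n\ge4$. There is a non-empty open set of integral mappings in which no mapping has a topologically stable front. Each of these mappings has a germ which is neither determined by its Taylor series nor diffeomorphic to an analytic germ. Analytic integral mappings are not dense even in the $C^1$ topology. The same statements hold for singular Lagrange submanifolds.
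\end{abstract}

The generic behaviour of Legendre immersions is well understood. Their fronts are described by generating families \cite{AGV}. Smooth moduli appear in high dimensions, but a generic front is topologically stable in every dimension \cite{Lo}\cite{Iz}. This is the Legendre version of the theorem of Thom and Mather that topologically stable mappings of a compact manifold are dense \cite{GWPL}.

A singular Legendre submanifold is parametrised by an {\it integral mapping}, that is, a mapping tangent to the contact distribution which need not be an immersion. The symplectic analogue is an isotropic mapping. Givental' \cite{Gi} conjectured that the open Whitney umbrella is the only generic local singularity of isotropic surfaces. Ishikawa proved that, among mappings of corank at most one, those having only open Whitney umbrellas are dense in every dimension \cite{I1}. For that class he established the theory of stability, determinacy and versality \cite{I3}\cite{I4}, which was carried over to frontals in \cite{MNO}.

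Behind these works lies the problem of classifying the singularities of {\it generic} integral or isotropic mappings, with no restriction on the corank \cite{I2}. By analogy with the ordinary theory, one would expect a generic mapping to have moduli but to remain topologically stable. We prove that this is false for $n\ge4$.

\medskip

The reason can be seen in an example. On the $(x,y,t)$-space consider
$$
q=\Bigl(\frac{x^2}{2}+ty,\ \frac{y^2}{2}+(t+v)x,\ t\Bigr),\qquad r=u\,(x^3+y^3+3txy),
$$
with constants $u,v$. If $v=0$, then
$$
dr=3ux\,dq_1+3uy\,dq_2-3uxy\,dq_3 .
$$
For $u\ne0$ this is the Legendre immersion with the hyperbolic umbilic $D_4^+$. The corank two point of $q$ then survives all small integral perturbations. If $u=0$, on the other hand, $(p,q,r)=(0,q,0)$ is integral for every $v$, and the corank two point disappears as soon as $v\neq0$. Thus two families of integral mappings cross at $u=v=0$. We shall attach two numbers $u,v$ to {\it every} nearby integral mapping, and they always satisfy $uv=0$.

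Now add a fourth variable $s$, and let $u,v$ depend on it, with $u\ne0$ exactly for $s<0$ and $v\ne0$ exactly for $s>0$. We get an integral mapping whose curve of umbilics comes to an end. Every nearby integral mapping gives two functions with
$$
u(s)v(s)=0,\qquad u\not\equiv0,\qquad v\not\equiv0 .
$$
These functions cannot be analytic, and there is a point where both are flat. Most of our work goes into showing that, near such a point, arbitrarily small integral perturbations produce uncountably many topological types of fronts.

\medskip

Several ingredients are known. It is classical that $D_4$ points are stable for Lagrange mappings in dimension three \cite{Ar}, while arbitrary mappings of $3$-space acquire corank two points only in one-parameter families \cite{Br}. The equation $uv=0$ is an instance of Drinfeld's example \cite{Dr} of the local model of an arc space in the sense of Grinberg and Kazhdan \cite{GK}, here for arcs in a quadric cone. A singular curve with a flat end occurs in Ishikawa's half cuspidal edge \cite{I5}, which however is not a frontal at the end point. The new phenomenon is that flat ends are forced on an open set of integral mappings.

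The results are stated in \S\ref{main}. In \S\ref{umbilic} we describe the integral mappings lying over the mapping $q$ above, and we construct our model. In \S\ref{transition} we introduce $u$, $v$ and the transition points. The $C^1$ theorem is proved in \S\ref{analytic}. In \S\ref{normal} we give a normal form at a transition point, and in \S\ref{modif} we construct the perturbations. The proofs are completed in \S\ref{proofs}.

Manifolds are real, second countable and without boundary. All objects are of class $C^\infty$ unless otherwise stated.

\section{Main results.}\label{main}

Let $W$ be a contact manifold of dimension $2n+1$, let $\pi:W\to Z$ be a Legendre fibration, and let $N$ be a manifold of dimension $n$, for instance a compact one. We denote by $C^\infty_I(N,W)$ the space of integral mappings with the Whitney $C^\infty$ topology. The {\it front} of $f\in C^\infty_I(N,W)$ is $\pi\circ f:N\to Z$.

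Two mappings, or two germs, $f$ and $f'$ are {\it diffeomorphic} (resp.\ {\it topologically equivalent}) if $\tau\circ f=f'\circ\sigma$ for some diffeomorphisms (resp.\ homeomorphisms) $\sigma,\tau$. Contactomorphic mappings are diffeomorphic, and Legendre equivalent mappings have topologically equivalent fronts. The front of $f$ is {\it topologically stable} if it is topologically equivalent to the fronts of all integral mappings close to $f$.

\begin{Def}
{\rm A point $z_0\in N$ is a {\it wild point} of $f$ if the following conditions hold.

(w1) The germ of $f$ at $z_0$ is not diffeomorphic to any real analytic germ.

(w2) Given neighbourhoods $\Omega$ of $f$ and $V$ of $z_0$, there is an uncountable family of integral mappings in $\Omega$ which agree with $f$ outside $V$ and have the same Taylor series as $f$ at $z_0$, and which has the following property. No two members are diffeomorphic, and no two have topologically equivalent fronts, whether they are compared as mappings on $N$ or as germs at $z_0$.}
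\end{Def}

\begin{Th}\label{Wild}
Let $n\ge4$. Every non-empty $C^0$-open subset of $C^\infty_I(N,W)$ contains a non-empty open set $\UU$ such that each $f\in\UU$ has a wild point of corank two.

If $n=4$, then for all $f$ in a residual subset of $\UU$ the set of wild points contains a Cantor set.
\end{Th}

At most one member of the family in (w2) is equivalent to $f$ in any given one of the senses listed there. Hence we have:

\begin{Cor}
For $n\ge4$, the integral mappings with topologically stable front are not dense in $C^\infty_I(N,W)$. Neither are the contact stable mappings, the Legendre stable mappings, the mappings whose germs are all determined by their Taylor series, or the mappings which are locally diffeomorphic to analytic ones.
\end{Cor}

Approximation by analytic mappings fails already at the level of first derivatives.

\begin{Th}\label{Cone}
Let $n\ge4$, and suppose that $N$, $W$ and the contact structure are real analytic. Then every non-empty $C^0$-open subset of $C^\infty_I(N,W)$ contains a non-empty $C^1$-open subset in which there is no real analytic mapping.
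\end{Th}

Let now $(M,\omega)$ be a symplectic manifold of dimension $2n$ with a Lagrange fibration $\pi:M\to Q$. A mapping $g:N\to M$ is {\it isotropic} if $g^*\omega=0$.

\begin{Th}\label{Lagrange}
Theorems \ref{Wild} and \ref{Cone} hold for isotropic mappings $g:N\to M$, with the Lagrange projection $\pi\circ g:N\to Q$ in place of the front.
\end{Th}

\begin{Rem}
{\rm Our method needs $n\ge4$. We do not decide the corresponding questions for $n=2,3$. In particular, we prove nothing about Givental's conjecture for real surfaces.}
\end{Rem}

\section{Integral mappings over umbilics.}\label{umbilic}

We work in $\R^{2n+1}$ with the contact form $dr-\sum p_idq_i$ and the Legendre fibration $(p,q,r)\mapsto(q,r)$. Set $k=n-3\ge1$. The source has coordinates $(x,y,t,s)$, with $s\in\R^k$. We denote the components of a mapping $f$ by $p_i,q_i,r$, and partial derivatives by subscripts. The {\it axis} is the subspace $x=y=t=0$, whose points are written $(0,s)$.

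We call $f$ {\it adapted} if $(q_3,\dots,q_n)=(t,s)$. Let $d'$ be the differential with respect to $(x,y)$ alone. An adapted mapping is integral if and only if
\begin{equation}\label{integral}
d'r=p_1\,d'q_1+p_2\,d'q_2
\end{equation}
and $p_j=r_\lambda-p_1q_{1\lambda}-p_2q_{2\lambda}$ for $j\ge3$, where $\lambda$ is the source variable equal to $q_j$. So an adapted integral mapping is given by five functions $q_1,q_2,p_1,p_2,r$ satisfying (\ref{integral}).

For fixed $q$, the pairs $(p,r)$ which make $f$ integral can be added. They can also be multiplied by a function $H$ of $q$, by the rule
\begin{equation}\label{module}
H\cdot(p,r)=(Hp+r\operatorname{grad}H,\ Hr).
\end{equation}
This is the module structure of $R_q$ in \cite{I3}\cite{I4}.

Let $v=v(s)$ be a function, put $b=t+v$, and take
\begin{equation}\label{nf}
q_1=\frac{x^2}{2}+ty,\qquad q_2=\frac{y^2}{2}+bx .
\end{equation}
We write $X=(q_1,q_2,t)$, and we identify functions of $(X,s)$ with their pull-backs. The inequality
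$$
\max(|x|,|y|)\le\sqrt{2|q_1|+2|q_2|}+2|t|+2|v|
$$
shows that, if $v(s_0)=0$, small neighbourhoods of $(X,s)=(0,s_0)$ have small preimages. We shall use this whenever we cut off by a function of $(X,s)$.

Suppose that
\begin{equation}\label{expand}
\begin{aligned}
r&=c_0+c_1x+c_2y+c_3xy,\\
p_i&=\bar p_i+\pa_ic_0+x\,\pa_ic_1+y\,\pa_ic_2+xy\,\pa_ic_3\qquad(i=1,2),
\end{aligned}
\end{equation}
where the $c_j$ are functions of $(X,s)$ and $\pa_i=\pa/\pa q_i$. Then (\ref{integral}) becomes
\begin{equation}\label{reduced}
c_1+c_3y=x\bar p_1+b\bar p_2,\qquad c_2+c_3x=t\bar p_1+y\bar p_2 .
\end{equation}
We shall solve these equations in terms of functions $w=(w_1,w_2,w_3,w_4)$ of $(X,s)$, by
\begin{equation}\label{solution}
\begin{aligned}
\bar p_1&=-3tb\,w_3+w_1x-bw_4y+w_3xy,\\
\bar p_2&=-3tb\,w_4-tw_3x+w_2y+w_4xy,\\
c_1&=2q_1w_1-4tq_2w_3-3tb^2w_4,\\
c_2&=2q_2w_2-4bq_1w_4-3t^2bw_3,\\
c_3&=-2tw_1+bw_2+2q_1w_3,
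\end{aligned}
\end{equation}
subject to the single relation
\begin{equation}\label{relation}
E(w):=3tw_1-3bw_2-2q_1w_3+2q_2w_4=0 .
\end{equation}

\begin{Lem}\label{algebra}
{\rm(1)} If $c_0$ and $w$ are functions of $(X,s)$ with $E(w)=0$, then {\rm(\ref{expand})} and {\rm(\ref{solution})} define an adapted integral mapping $f[c_0,w]$ over {\rm(\ref{nf})}.

{\rm(2)} Let $f$ be an adapted integral mapping over {\rm(\ref{nf})}, with $v=0$ near $s_1$. Near $(0,s_1)$, the functions $r$, and then $\bar p_1,\bar p_2$, can be written as combinations of $1,x,y,xy$ whose coefficients are functions of $(X,s)$. Let $w_1,w_3$ be the coefficients of $x,xy$ in $\bar p_1$, and let $w_2,w_4$ be those of $y,xy$ in $\bar p_2$. Then the identities between coefficients expressed by {\rm(\ref{solution})} and {\rm(\ref{relation})} hold
\begin{itemize}
\item[{\rm(a)}] at every point $(X,s)$ near $(0,s_1)$ which has four real preimages;
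\item[{\rm(b)}] up to functions which are flat along $X=0$.
\end{itemize}

{\rm(3)} In both cases $p_{2y}=3w_2$ on the axis.
\end{Lem}

\Proof
Write $\bar p_1=\alpha_0+\alpha_1x+\alpha_2y+\alpha_3xy$, and write $\bar p_2$ likewise with coefficients $\beta_j$. By (\ref{nf}),
\begin{align*}
x^2&=2q_1-2ty,& x^2y&=2q_1y-4tq_2+4tbx,\\
y^2&=2q_2-2bx,& xy^2&=2q_2x-4bq_1+4tby.
\end{align*}
Substituting in (\ref{reduced}) and equating the coefficients of $1,x,y,xy$ gives
\begin{align*}
c_1&=2q_1\alpha_1-4tq_2\alpha_3+b\beta_0,& c_2&=2q_2\beta_2-4bq_1\beta_3+t\alpha_0,\\
0&=\alpha_0+4tb\alpha_3+b\beta_1,& c_3&=t\alpha_1-2b\beta_2+2q_2\beta_3,\\
c_3&=-2t\alpha_1+b\beta_2+2q_1\alpha_3,& 0&=\beta_0+4tb\beta_3+t\alpha_2,\\
0&=\alpha_2+b\beta_3,& 0&=\beta_1+t\alpha_3 .
\end{align*}
With $w=(\alpha_1,\beta_2,\alpha_3,\beta_3)$, this system is equivalent to (\ref{solution}) and (\ref{relation}). This proves (1).

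The expansions in (2) exist by Malgrange's preparation theorem \cite{Mal}. It remains to justify equating coefficients. For fixed $(X,s)$, the algebra $\R[x,y]$ modulo the equations (\ref{nf}) has the basis $1,x,y,xy$. If there are four real preimages, this algebra is the algebra of functions on them, which gives (a). Moreover $\R[[x,y,t]]$ is free over $\R[[X]]$ with the same basis. Applying this for each $s$ gives (b).

On the axis we have $q_{1y}=q_{2y}=0$, so $p_{2y}=w_2+\pa_2c_2=3w_2$ there.
\QED

We now define the model. Let $u_*$ and $v_*$ be functions of the first coordinate $s^1$ of $s$, such that $u_*\ne0$ exactly for $s^1<0$ and $v_*\ne0$ exactly for $s^1>0$. Take $v=v_*$ in (\ref{nf}), and set
$$
f_*=f[0,w_*],\qquad w_*=(2q_1+u_*,\ 2q_2+u_*,\ 3t,\ 3b).
$$
This is allowed, since $E(w_*)=-3u_*v_*=0$. We have $f_*(0)=0$. For $s^1\le0$,
\begin{equation}\label{linearpart}
(p_1,p_2)=3u_*\,(x,y)+\text{terms of degree three in }(x,y,t).
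\end{equation}

Let $B_\rho\subset\R^n$ be the closed ball of radius $\rho$ about the origin.

\begin{Lem}\label{place}
Every non-empty $C^0$-open subset of $C^\infty_I(N,W)$ contains a mapping which, in suitable charts, coincides with $f_*$ on $B_4$. The chart of $W$ is a contact chart carrying $\pi$ to $(q,r)$. In the situation of Theorem \ref{Cone}, where no fibration is involved, the charts can be taken analytic.
\end{Lem}

\Proof
Take $f_0$ in the given set and a point $z\in N$. Legendre fibrations are locally standard \cite[\S20]{AGV}, so there is a chart of the required kind centred at $f_0(z)$. Compose $f_0$ with a mapping $N\to N$ which is $C^0$-close to the identity and collapses a small open coordinate ball $B$ to $z$.

Choose a compactly supported $\phi:B\to\R^n$ which maps a smaller ball affinely onto $B_5$. On $B$, replace the constant mapping by $\delta_\lambda\circ f_*\circ\phi$, where $\delta_\lambda(p,q,r)=(\lambda p,\lambda q,\lambda^2r)$ and $\lambda>0$ is small. The result is integral and $C^0$-close to $f_0$. Finally, absorb $\delta_\lambda$ and the affine mapping into the charts.
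\QED

If an integral mapping $f$ is close to $f_*$ on $B_4$, then $(x,y,q_3,\dots,q_n)$ is a coordinate system close to the original one. In these coordinates $f$ is adapted and close to $f_*$ on $B_3$. This applies to the $C^1$ and to the $C^\infty$ topology, and it preserves analyticity. From now on we always make this change of coordinates.

\section{Transition points.}\label{transition}

Let $f$ be an adapted integral mapping, $C^\infty$-close to $f_*$. Set
$$
\Theta=(\theta_1,\theta_2,\theta_3)=(q_{1x},\ q_{2y},\ q_{1y}).
$$
For $f_*$ we have $\Theta=(x,y,t)$. Hence $(\Theta,s)$ is a coordinate system on the region $|(x,y,t)|\le1$, $|s|\le1$, and $S=\{\Theta=0\}$ is a graph over the ball $|s|\le1$. We define two functions of $s$ by
$$
u=\tfrac13\,p_{2y}|_S,\qquad v=q_{2x}|_S .
$$
They depend continuously on $f$, and for $f_*$ they are $u_*$ and $v_*$.

The same definitions apply to any adapted integral mapping over (\ref{nf}). In that case $S$ is the axis and $v$ is the function occurring in (\ref{nf}).

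\begin{Lem}\label{uv}
{\rm(1)} $uv=0$.

{\rm(2)} The ideal $I$ generated by the $(n-1)$-minors of the Jacobian matrix of $f$ is generated by $\theta_1,\theta_2,\theta_3,u,v$.

{\rm(3)} The mapping $q$ has corank two exactly at the points of $S$ where $v=0$. The mapping $f$ has corank two exactly at the points of $S$ where $u=v=0$.
\end{Lem}

\Proof
Applying $d'$ to (\ref{integral}) gives
\begin{equation}\label{quadric}
\theta_3\,p_{1x}-\theta_1\,p_{1y}+\theta_2\,p_{2x}=p_{2y}\,q_{2x}.
\end{equation}
Restriction to $S$ gives (1).

Since $f$ is adapted, $I$ is generated by the $x$- and $y$-derivatives of the components of $f$. So $I$ contains the ideal $I'=(\Theta,u,v)$. Conversely, $I'$ contains $q_{2x}$ and $p_{2y}$ by Hadamard's lemma. Differentiate (\ref{quadric}) with respect to each $\theta_i$, in the coordinates $(\Theta,s)$, and restrict to $S$. This shows that $p_{1x},p_{1y},p_{2x}\in I'$. The coefficients of $d'r$ lie in $I'$ by (\ref{integral}). So do those of
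$$
d'p_j=\sum_{i=1,2}(p_{i\lambda}\,d'q_i-q_{i\lambda}\,d'p_i)\qquad(j\ge3).
$$
This proves (2). The first assertion of (3) follows from the definitions, and the second from (2).
\QED

In particular, $u(s)\ne0$ means that the slice over $s$ contains a point where $q$ has corank two but $f$ does not. This condition is unaffected by diffeomorphisms of the source and of the $q$-space which preserve $s$.

\begin{Def}
{\rm Let $T(f)$ be the boundary of $\supp u$ in the open ball $|s|<1$. The points of $S$ lying over $T(f)$ are called {\it transition points}.}
\end{Def}

\begin{Prop}\label{flat}
If $f$ is close to $f_*$, then $T(f)\ne\emptyset$. At each $s_0\in T(f)$ both $u$ and $v$ are flat. The germ of $f$ at a transition point has corank two and is not diffeomorphic to an analytic germ.
\end{Prop}

\Proof
The open sets $\{u\ne0\}$ and $\{v\neq0\}$ are non-empty, and they are disjoint by Lemma \ref{uv}. Since the ball is connected, $T(f)\neq\emptyset$.

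A point $s_0\in T(f)$ is adherent to the open complement of $\supp u$, on which $u=0$. It is also adherent to the open set $\{u\ne0\}$, on which $v=0$. So $u$ and $v$ are flat at $s_0$, and $f$ has corank two at the transition point.

Let $\EE$ be the ring of function-germs at that point. By Lemma \ref{uv}, the completion of $\EE/I$ is a formal power series ring in $k$ variables.

Suppose that the germ of $f$ is diffeomorphic to an analytic one. Then, in some coordinates, $I$ has analytic generators $g_1,\dots,g_m$. Three of them have independent differentials and define an analytic submanifold $S'$ of dimension $k$. The Taylor series of all the $g_j|_{S'}$ must vanish, since otherwise the completion of $\EE/I$ would have dimension less than $k$. By analyticity $g_j|_{S'}=0$.

Thus the zero set of $I$ is $S'$. It is contained in the $k$-manifold $S$, so $S'=S$ as germs. Hence $u=0$ near $s_0$, which contradicts $s_0\in\supp u$.
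\QED

\section{Analytic integral mappings.}\label{analytic}

Under a perturbation which is only $C^1$-small, the submanifold $S$ is no longer available. We use instead the fact that a real analytic curve has no end points (cf.\ \cite{BH}).

\medskip

\noindent{\it Proof of Theorem \ref{Cone}:}
By Lemma \ref{place}, it suffices to show that no analytic adapted integral mapping $f$ is $C^1$-close to $f_*$. Suppose that $f$ is such a mapping. Let $\mathbf{B}$ be the closed unit ball in the $(x,y,t,s^1)$-space, the other coordinates of $s$ being zero. Near $\mathbf B$ consider the analytic matrix functions
$$
L=\frac{\pa(q_1,q_2)}{\pa(x,y)},\qquad P=\frac{\pa(p_1,p_2)}{\pa(x,y)} .
$$
By (\ref{integral}), the matrix $P^TL$ is symmetric. So, where $P$ is invertible, $\sigma=LP^{-1}$ takes values in the three-dimensional space of symmetric matrices.

For the model we have
$$
L_*=\begin{pmatrix}x&t\\ t+v_*&y\end{pmatrix}.
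$$
On $\pa\mathbf B$ this vanishes only at $e=(0,0,0,-1)$. By (\ref{linearpart}), $P_*(e)$ is a non-zero scalar matrix. Hence $\sigma_*$ embeds a small closed $3$-disc $\Gamma\subset\pa\mathbf B$ centred at $e$.

If $f$ is close enough to $f_*$, then $P$ is invertible on $\Gamma$, and $\sigma|_\Gamma$ has degree $\pm1$ over a neighbourhood of $0$. Moreover, for every small symmetric matrix $H$, we have $L\ne HP$ on $\pa\mathbf B\setminus\operatorname{int}\Gamma$. Choose such an $H$ which is a regular value of $\sigma|_\Gamma$. Then the analytic set $Y=\{L=HP\}$ meets $\pa\mathbf B$ in an odd number of points.

Let $Y_{\mathbf C}$ be the set defined by the same equations in a conjugation invariant complex neighbourhood of $\mathbf B$. Near each point of $Y\cap\pa\mathbf B$ it is given by the three equations $\sigma=H$. So it is there a non-singular curve, whose real part is transverse to $\pa\mathbf B$. Let $C$ be the union of the one-dimensional irreducible components of $Y_{\mathbf C}$. It is invariant under conjugation, and $C\cap\pa\mathbf B=Y\cap\pa\mathbf B$.

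Consider the branches of $C$ at a real point. A branch which is not invariant under conjugation has no other real point nearby. On the normalisation of an invariant branch, conjugation is an anti-holomorphic involution of a disc, and its fixed points form an arc through the centre. So an invariant branch has exactly two real half-branches.

Therefore $C\cap\mathbf B$ is a finite graph whose interior vertices have even valence. Its vertices on $\pa\mathbf B$ have valence one, and there is an odd number of them. This is impossible.
\QED

\section{Normal forms.}\label{normal}

For a constant $v$, let $q^v:\R^3\to\R^3$ be the mapping $(x,y,t)\mapsto X$ given by (\ref{nf}). The following lemma belongs to the theory of one-parameter families of mappings of $3$-space (cf.\ \cite{Br}). We include a proof.

\begin{Lem}\label{versal}
Let $q_\lambda$, $\lambda\in(\R^m,0)$, be a deformation of the germ of $q^0$ at the origin. Then there are families $\Phi_\lambda,\Psi_\lambda$ of local diffeomorphisms of $\R^3$, equal to the identity for $\lambda=0$, and a function $v(\lambda)$ with $v(0)=0$, such that
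$$
\Psi_\lambda\circ q_\lambda=q^{v(\lambda)}\circ\Phi_\lambda .
$$
\end{Lem}

\Proof
The lemma says that $q^v$ is a versal deformation of $q^0$. By the versality theorem \cite{Mar}, it suffices to show that $\pa q^v/\pa v$ spans the space of vector fields along $q^0$ modulo those induced from the source and the target.

Let $e_1,e_2,e_3$ be the coordinate fields of the target. Modulo the fields induced from the source, we obtain a module with the relations
$$
xe_1+te_2=0,\qquad te_1+ye_2=0,\qquad ye_1+xe_2+e_3=0 .
$$
By the preparation theorem it is generated, over the functions of $X$, by $e_1,e_2,ye_1,xe_2$. Its quotient $\mathcal M$ by the fields induced from the target is therefore generated by $\mu=xe_2=-ye_1$.

Multiplying the first relation by $x$ gives $2q_1e_1-2t\,ye_1+t\,xe_2=0$. Hence $3t\mu=0$, and so $t\mathcal M=0$. Multiplying the same relation by $xy$ then gives $q_1\mu=0$. By symmetry $q_2\mu=0$. Thus $\mathcal M=\R\mu$, and $\mu$ is the class of $\pa q^v/\pa v$.
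\QED

We also need an open condition on the higher order terms of $f$. Let $r,p_1,p_2$ be function-germs at the origin of the $(x,y,t)$-space. Expanding their Taylor series over $q^0$, as in Lemma \ref{algebra}(2), we obtain uniquely determined formal series $w_1,\dots,w_4$ in $X$. Let $A$ be the Jacobian matrix of
$$
G=(w_1,w_2,w_4)
$$
at $X=0$. We call the triple $(r,p_1,p_2)$ {\it good} if $A$ is invertible and the first two entries of $A^{-1}(1,1,0)^T$ are positive.

The expansions respect the weights $1$ of $x,y,t$ and $2$ of $q_1,q_2$. So $A$ depends linearly on a finite jet of the triple, and goodness is an open condition on that jet. The slices of $f_*$ on which $v_*=0$ are good, since for them $A=\operatorname{diag}(2,2,3)$.

A diffeomorphism $\Psi$ of the $q$-space lifts to the Legendre diffeomorphism
$$
(p,q,r)\mapsto\bigl((d\Psi^{-1})^Tp,\ \Psi(q),\ r\bigr).
$$
Changes of the coordinates $q$ are always understood in this way.

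\begin{Prop}\label{normalform}
Let $f$ be sufficiently close to $f_*$, and let $z_0$ be a transition point over $s_0$. Then there are local changes of coordinates in the source and in the $q$-space, both preserving $s$, after which $f$ is adapted, $q$ has the form {\rm(\ref{nf})}, $z_0=(0,s_0)$, and the slice over $s_0$ is good. The point $z_0$ is also a transition point in the new coordinates.
\end{Prop}

\Proof
Suppose that the first assertion fails. Then it fails for a sequence $f_j\to f_*$ and transition points $z_j$ of $f_j$. Passing to a subsequence, we may assume that $z_j\to(0,s_\infty)$, where $v_*(s_\infty)=0$, and that $\|f_j-f_*\|_{C^j}\le2^{-j^2}$ on $B_3$.

We join the $f_j$ by a smooth curve, as in \cite[2.8]{KM}. Choose a function $\beta$ supported in $(3/4,3/2)$ with $\beta(1)=1$, and set
$$
f^\tau=f_*+\sum_j\beta(2^j\tau)(f_j-f_*).
$$
This is a smooth family of adapted mappings, not necessarily integral. It satisfies $f^0=f_*$, and $f^\tau=f_j$ for $\tau=2^{-j}$.

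The slices of its $q$-component form a deformation of $q^0$ with parameter $\lambda=(s-s_\infty,\tau)$. For large $j$, Lemma \ref{versal} therefore brings the $q$-component of $f_j$ to the form (\ref{nf}) near $z_j$. The mapping $q^v$ has a point of corank two only for $v=0$, and then only at the origin. So $z_j$ is carried to a point of the axis at which $v=0$.

The transformed functions $r,p_1,p_2$ are smooth in $(x,y,t,\lambda)$, and for $\lambda=0$ they form the slice of $f_*$ over $s_\infty$. Hence the slice of $f_j$ through $z_j$ is good for large $j$. This is a contradiction.

The last assertion follows from the observation made after Lemma \ref{uv}.
\QED

\section{Modifications.}\label{modif}

In this section $f$ is an adapted integral mapping over (\ref{nf}). A {\it modification in $V$} is an integral mapping which agrees with $f$ outside a compact subset of the open set $V$. Smallness refers to the $C^\infty$ topology.

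Let $\chi(X)$ be a compactly supported function equal to $1$ near $0$, and let $\psi(s)$ satisfy $\psi v=0$. Then $w=\psi\chi\cdot(1,1,0,0)$ satisfies (\ref{relation}). We denote by $f_\psi$ the mapping obtained by adding the components $(p,r)$ of $f[0,w]$ to those of $f$. It has the same $q$ as $f$, and by Lemma \ref{algebra}(3) its function $u$ is $u+\psi$.

\begin{Lem}\label{erase}
Let $z_0=(0,s_0)$ be a transition point and $V$ a neighbourhood of it. There are arbitrarily small modifications in $V$ which have the same $q$ as $f$ and the same Taylor series at $z_0$, and for which $u=0$ near $s_0$.
\end{Lem}

\Proof
Take $f_\psi$, where $\chi$ has small support and $\psi(s)=-\kappa((s-s_0)/\varepsilon)\,u(s)$. Here $\kappa$ is compactly supported and equal to $1$ near $0$. We have $\psi v=0$ by Lemma \ref{uv}. Since $u$ is flat at $s_0$, so is $\psi$, and $\psi\to0$ in the $C^\infty$ topology as $\varepsilon\to0$.
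\QED

To distinguish modifications we use three sets.
\begin{itemize}
\item $\Sigma(f)$ is the set of points where $f$ has corank at least two. It is a diffeomorphism invariant of $f$.
\item For the front $F$ of $f$, the set $\QQ(F)$ is the closure, in the symmetric product $N^4/\mathfrak S_4$, of the set of four-point subsets of $N$ on which $F$ is constant. It is a topological invariant of $F$.
\item The branch locus of $q$ is the set of points where $q$ is not a local homeomorphism. The set $\CC(q)$ consists of the points at which the branch locus is not a topological manifold. It is a topological invariant of $q$.
\end{itemize}
These sets are local: restricting the mapping to an open set $V$ replaces each of them by its open part lying in $V$, or in $V^4/\mathfrak S_4$. By a {\it piece} of a topological space we mean a subset which is both compact and open.

In the next two lemmas we assume that $u=v=0$ near a point $s_1$, and that $V$ is a neighbourhood of $(0,s_1)$. We let $K\subset\R^k$ be a non-empty compact set which is the closure of its interior. After a translation and a dilation, $K$ lies in any prescribed ball.

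We take $c_j$, $\bar p_i$ and $w$ from Lemma \ref{algebra}(2). By part (3) of that lemma, $w_2(0,s)=0$. The linear terms in $X$ of (\ref{relation}) then give
\begin{equation}\label{wzero}
w(0,s)=0 .
\end{equation}

\begin{Lem}\label{quadruple}
Suppose that the slice over $s_1$ is good. Then there are arbitrarily small modifications in $V$ whose front $\widetilde F$ is such that $\QQ(\widetilde F|_V)$ has a piece homeomorphic to $K$. They have $u\ne0$ at some point of the axis in $V$.
\end{Lem}

\Proof
Choose $\rho>0$ and an open ball $B$ around $s_1$ so small that the following conditions hold. The preimage of $\{|X|\le2\rho\}\times\overline B$ lies in $V$, and the expansions of Lemma \ref{algebra}(2) are valid on it. For each $s\in\overline B$, the slice over $s$ is good and $G(\cdot,s)$ is an embedding of $\{|X|\le2\rho\}$.

Let $\chi$ be supported in $|X|<2\rho$ and equal to $1$ on $|X|\le\rho$. Place $K$ in $B$, and choose $\psi_0\ge0$ which is positive exactly on the interior of $K$. We consider $f_\psi$ for $\psi=-\delta\psi_0$, with $\delta>0$ small. Over $|X|<\rho$ its coefficients $\widetilde c_j$ and $\widetilde w$ satisfy Lemma \ref{algebra}(2)(a), and
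$$
\widetilde w=w+\psi\cdot(1,1,0,0).
$$
Let $U$ be the preimage of $\{|X|<\rho\}\times B$.

Four distinct points of $U$ with the same image under $\widetilde F$ must be the four preimages of some $(X,s)$. The function $r$ is constant on them if and only if $\widetilde c_1=\widetilde c_2=\widetilde c_3=0$ at $(X,s)$.

We claim that this is equivalent to $\widetilde w(X,s)=0$. If $\widetilde w=0$, use (\ref{solution}). Conversely, the four preimages are simple solutions of (\ref{nf}), so $d'q_1$ and $d'q_2$ are independent at each of them. If the three coefficients vanish, then (\ref{reduced}) gives $\bar p_1=\bar p_2=0$ at all four points. Hence $\widetilde w(X,s)=0$.

The equations $\widetilde w_1=\widetilde w_2=\widetilde w_4=0$ say that $G(X,s)=|\psi(s)|\,(1,1,0)$. By (\ref{wzero}) they have exactly one solution in $|X|<\rho$, namely
$$
X(s)=|\psi(s)|\,A(s)^{-1}(1,1,0)^T+O(\psi(s)^2).
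$$
If $\psi(s)=0$, then $X(s)=0$, which has only one preimage.

If $\psi(s)<0$, goodness gives $c|\psi|\le q_1,q_2\le C|\psi|$ and $|t|\le C|\psi|$ at $X(s)$, with positive constants independent of $s$ and $\delta$. Rescale $x$ and $y$ by $|\psi|^{1/2}$. Then (\ref{nf}) becomes a small perturbation of the system $x^2/2=q_1/|\psi|$, $y^2/2=q_2/|\psi|$. So $X(s)$ has four real preimages, which are $O(|\psi|^{1/2})$. Since $q_1>0$, the relation (\ref{relation}) gives $\widetilde w_3=0$ as well.

Thus the four-point subsets of $U$ on which $\widetilde F$ is constant are exactly the fibres over $(X(s),s)$, for $s\in\operatorname{int}K$. Assign to $s\in\operatorname{int}K$ this fibre, and to $s\in\pa K$ the point $(0,s)$ counted four times. This defines a continuous injection of $K$ into $U^4/\mathfrak S_4$, whose image is $\QQ(\widetilde F|_U)$. That image is the required piece.

Finally, the function $u$ of $f_\psi$ equals $\psi$ on $B$.
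\QED

The second modification changes $q$.

\begin{Lem}\label{split}
There are arbitrarily small modifications $\widetilde f$ in $V$ such that $\Sigma(\widetilde f|_V)$ and $\CC(\widetilde q|_V)$ each have a piece homeomorphic to $K$. Near the axis they have the form {\rm(\ref{nf})}, with $v\ne0$ at some point of the axis in $V$.
\end{Lem}

\Proof
We first make $f$ equal to a mapping $f[c_0,w]$ near $(0,s_1)$. The function $E=E(w)$ is flat along $X=0$. Replace $w$ by
$$
w+\frac{E}{|X|^2}\Bigl(-\frac t3,\ 0,\ \frac{q_1}2,\ -\frac{q_2}2\Bigr).
$$
This changes $w$ by a flat function and makes $E(w)=0$.

By Lemma \ref{algebra}(2)(b), the difference between $f$ and $f[c_0,w]$ is flat along the axis. Multiply this difference by $\kappa(s)\chi(X/\varepsilon)$, according to (\ref{module}), where $\kappa$ has small support and equals $1$ near $s_1$. By flatness the product tends to $0$ in the $C^\infty$ topology as $\varepsilon\to0$. Subtracting it from $f$, we may assume that $f=f[c_0,w]$ near $(0,s_1)$. We shrink $V$ accordingly.

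By (\ref{wzero}) we can write $w_2=\ell_1q_1+\ell_2q_2+\ell_3t$. For a small constant $v$ set
$$
w^v=w+v\bigl(\ell_3,\ 0,\ -\tfrac32\ell_1,\ \tfrac32\ell_2\bigr).
$$
Then $w^v$ satisfies (\ref{relation}) with $b=t+v$. So $f[c_0,w^v]$ is a smooth family of integral mappings over $q^v$, equal to $f$ for $v=0$. Denote its components by $p_i^v$ and $r^v$.

It remains to localise this family. Choose an open ball $B$ around $s_1$ and a cut-off function $\chi(X)$, equal to $1$ near $0$, such that the preimage of $\supp\chi\times\overline B$ lies in $V$. Place $K$ in $B$. Choose $\varphi_0(s)$ which is non-zero exactly on $B\setminus K$, and put $\varphi=\delta\varphi_0$. For small $\delta$ the equation
$$
\nu=\varphi(s)\,\chi\bigl(q^\nu(x,y,t)\bigr)
$$
has a unique solution $\nu(x,y,t,s)$, which is smooth in all variables and in $\delta$. It vanishes wherever $\varphi\cdot(\chi\circ q^0)$ does, and it equals $\varphi(s)$ near the axis. Define
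$$
\widetilde X=q^\nu,\qquad\widetilde r=r^\nu,\qquad
\widetilde p_i=p_i^\nu+h\,\varphi\,(\pa_i\chi)(\widetilde X)\quad(i=1,2),
$$
where $h=(\pa r^v/\pa v-x\,p_2^v)|_{v=\nu}$. The chain rule gives
$$
d'\widetilde r=\sum_ip_i^\nu\,d'\widetilde q_i+h\,d'\nu,\qquad
d'\nu=\varphi\sum_i(\pa_i\chi)(\widetilde X)\,d'\widetilde q_i .
$$
So (\ref{integral}) holds. We obtain a modification $\widetilde f$ in $V$ which tends to $f$ as $\delta\to0$.

Near the axis, over $B$, the mapping $\widetilde f$ has the form (\ref{nf}) with $v=\varphi$, and $u=w_2^v(0,s)=0$. By Lemma \ref{uv}, $\{0\}\times K$ is a piece of $\Sigma(\widetilde f|_V)$.

In the same region the Jacobian of $\widetilde q$ is $xy-t(t+\varphi(s))$. Away from $\{0\}\times K$ its zero set is a non-singular hypersurface, across which the Jacobian changes sign. So this zero set is the branch locus.

At $(0,s)$ with $s\in\operatorname{int}K$, the branch locus is $\{xy=t^2\}\times\R^k$. It is not a topological manifold there, because it is locally disconnected by a subset of codimension two. Since $\CC(\widetilde q)$ is closed, it coincides with $\{0\}\times K$ in this region.
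\QED

\section{Wild points.}\label{proofs}

\begin{Lem}\label{count}
{\rm(1)} A second countable space has only countably many pieces.

{\rm(2)} There are uncountably many pairwise non-homeomorphic compact subsets of $\R^k$, each of which is the closure of its interior.
\end{Lem}

\Proof
(1) A piece is a finite union of members of a countable base.

(2) There are uncountably many pairwise non-homeomorphic countably infinite compact sets $C\subset\R\subset\R^k$ \cite{MS}. To such a set $C$ add, around each isolated point $c$, the closed ball of radius $\frac13\operatorname{dist}(c,C\setminus\{c\})$. These balls are disjoint, and the isolated points are dense in $C$. The union is therefore compact and is the closure of its interior. Its space of connected components is homeomorphic to $C$.
\QED

\noindent{\it Proof of Theorem \ref{Wild}:}
Take a mapping as in Lemma \ref{place}. Let $\UU$ be an open neighbourhood of it, inside the given $C^0$-open set, on which Propositions \ref{flat} and \ref{normalform} hold. Every $f\in\UU$ has a transition point. We show that every transition point $z_0$ is wild. Condition (w1) is contained in Proposition \ref{flat}.

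To prove (w2), fix $\Omega$ and $V$, and use the coordinates of Proposition \ref{normalform}. Choose distinct points $s_j\to s_0$ with $u(s_j)\ne0$. Then $v=0$ near each $s_j$. Apply Lemma \ref{erase}. After discarding finitely many $j$, the resulting mapping has $u=v=0$ near every $s_j$. Its slice over every $s_j$ is good, since goodness is an open condition. Choose disjoint neighbourhoods $V_j\subset V$ of the points $(0,s_j)$, which avoid $z_0$ and shrink to it.

Let $K$ be one of the sets of Lemma \ref{count}(2). Apply Lemma \ref{quadruple} in $V_j$ for odd $j$, and Lemma \ref{split} for even $j$. If these modifications decrease rapidly enough, their sum converges in the $C^\infty$ topology and is flat at $z_0$. We obtain an integral mapping $f_K\in\Omega$ which agrees with $f$ outside $V$ and has the same Taylor series at $z_0$. For every neighbourhood $V'$ of $z_0$, each of the sets
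$$
\Sigma(f_K|_{V'}),\qquad\QQ(\pi\circ f_K|_{V'}),\qquad\CC(q_K|_{V'})
$$
has a piece homeomorphic to $K$. Here $q_K$ is the $q$-component of $f_K$, and $V'$ lies in the chart when $\CC$ is considered.

Suppose that $f_{K'}$ is diffeomorphic to $f_K$, as a mapping or as a germ at $z_0$. Then $\Sigma(f_K)$ has a piece homeomorphic to $K'$. If their fronts are topologically equivalent, in either sense, then $\QQ(\pi\circ f_K)$ has such a piece. By Lemma \ref{count}(1), for a given $K$ these things can happen for only countably many $K'$. By transfinite induction we can therefore select uncountably many $f_K$ which are pairwise inequivalent in all these senses. This proves (w2).

\medskip

Now let $n=4$. We may take $\UU$ so small that $u(-1)\ne0$ and $v(1)\neq0$ for all $f\in\UU$. Then $T(f)$ is non-empty and compact. It is nowhere dense, being the boundary of a closed set.

For an open interval $J\subset(-1,1)$ with rational end points, let $\mathcal A_J$ be the set of those $f\in\UU$ for which there are $s'<s''<s'''$ in $J$ with
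$$
u(s')\ne0,\qquad v(s'')\ne0,\qquad u(s''')\neq0 .
$$
This set is open. If $f\in\mathcal A_J$, then $T(f)\cap J$ has at least two points.

If $T(f)$ meets $J$, then $f$ lies in the closure of $\mathcal A_J$. To see this, apply Lemma \ref{erase} at a point of $T(f)\cap J$. Then apply Lemmas \ref{quadruple}, \ref{split} and \ref{quadruple} near three of the points $s_j\in J$, taken in increasing order. By Lemma \ref{uv}(3), the conditions $u\ne0$ and $v\ne0$ so obtained also hold in the original coordinates. Indeed, a small modification creates no point of corank two of $q$ away from the axis.

The boundaries of the open sets $\mathcal A_J$ are nowhere dense. Let $f\in\UU$ lie on none of them. Then every interval $J$ which meets $T(f)$ has $f\in\mathcal A_J$, and so contains two points of $T(f)$. Hence $T(f)$ is perfect, and it is a Cantor set. The mappings $f$ in question form a residual subset of $\UU$. This subset is dense, because $C^\infty_I(N,W)$ is a Baire space \cite[Ch.~2, Theorem 4.4]{Hi}.
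\QED

\noindent{\it Proof of Theorem \ref{Lagrange}:}
A Lagrange fibration is locally the projection $(p,q)\mapsto q$. The proof of Lemma \ref{place} applies to the isotropic mapping $g_*$ obtained from $f_*$ by omitting $r$.

An isotropic mapping $g$ close to $g_*$ on $B_4$ lifts there to an integral mapping $f=(g,r)$, where $dr=\sum p_idq_i$ and $r(0)=0$. This lift is close to $f_*$, in the $C^1$ or the $C^\infty$ topology respectively, and it is analytic if $g$ is. The Jacobian matrices of $f$ and $g$ have the same ideal of $(n-1)$-minors. Compactly supported modifications of $f$ project to compactly supported modifications of $g$.

All the arguments above therefore apply to $g$. In the proof of (w2), the invariant $\CC(\pi\circ g)$ takes the place of $\QQ(\pi\circ f)$.
\QED

\end{document}
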